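# Projections of limit sets in the Heisenberg group and the visual sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Marstrand-type theorems with no exceptional directions for limit sets of Zariski dense discrete subgroups of $\mathbf{PU}(n,1)$. If $\delta$ is the critical exponent, then every radial projection along chains of the conical limit set has Hausdorff dimension $\min\{\delta,2n-2\}$, and it has positive Lebesgue measure when $\delta>2n-2$.

For convex cocompact groups we treat projections of all ranks. If $\delta>k$, every $C^2$ map to $\mathbb R^k$ whose differential is onto along the contact distribution sends the Patterson–Sullivan measure to a measure with a density, which is locally in $L^p$ for some $p>1$. It follows that the Kulkarni limit set in $\mathbb P^n_{\mathbb C}$ has positive volume when $\delta>2$.

## 1. Introduction

Let $\mathbf S$ be the unit sphere of $\mathbb C^n$, $n\ge2$, with the visual metric $d$ of complex hyperbolic space. A *chain* is a circle cut out on $\mathbf S$ by a complex line. The chains through a point $x\in\mathbf S$ are the fibres of the *radial projection* $\Pi_x:\mathbf S\setminus\{x\}\to\mathbb C^{n-1}$. If $\mathbf S\setminus\{x\}$ is identified with the Heisenberg group, $\Pi_x$ becomes the projection along the center.

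Marstrand's theorem fails for these projections when dimension is measured with $d$: a chain has dimension $2$, and its projections have dimension at most $1$. Dufloux and Suomala [DS] showed that for Poisson cut-outs in $\mathbf S^3$ it holds, and even holds for all $x$ at once. We prove a result of this kind for limit sets of discrete groups, where no randomness is available.

**Theorem A.** *Let $\Gamma<\mathbf{PU}(n,1)$ be discrete and Zariski dense, with critical exponent $\delta$ and conical limit set $\Lambda_c$. For every $x\in\mathbf S$, the set $\Pi_x(\Lambda_c\setminus\{x\})$ has Hausdorff dimension $\min\{\delta,2n-2\}$. If $\delta>2n-2$, it has positive Lebesgue measure.*

The contact distribution of $\mathbf S$ consists of the Hermitian orthogonals $H_\xi=\xi^\perp$. A $C^2$ map $f$ to $\mathbb R^k$, defined near $\xi\in\mathbf S$, is a *horizontal submersion at $\xi$* if $Df(\xi)$ maps $H_\xi$ onto $\mathbb R^k$. The map $\Pi_x$ has this property, with $k=2n-2$, at every $\xi\ne x$. Our main result is the following.

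**Theorem B.** *Let $\Gamma<\mathbf{PU}(n,1)$ be convex cocompact and Zariski dense, with critical exponent $\delta$, limit set $\Lambda$ and Patterson–Sullivan measure $\mu$. Let $k<\delta$, and let $f$ be a map to $\mathbb R^k$ which is a horizontal submersion at each point of a compact set $X\subset\Lambda$. Then:*

1. *$f_*(\mu|X)$ has a density in $L^p$, where $p>1$ depends only on $\Gamma$;*
2. *for $f_*(\mu|X)$-almost every $y$, the fibre $X\cap f^{-1}(y)$ has visual Hausdorff dimension $\delta-k$.*

*In particular, if $\delta>2n-2$, then $(\Pi_x)_*\mu$ is absolutely continuous for every $x\in\mathbf S$.*

The threshold is optimal, since $f(X)$ is a null set when $\delta<k$. Groups with $\delta>2n-2$ and $\Lambda\neq\mathbf S$ exist: take a Klein combination of a cocompact lattice of $\mathbf U(n-1,1)$ with a cyclic loxodromic group, and apply [DOP].

The group $\Gamma$ also acts on $\mathbb P^n_{\mathbb C}$. Its Kulkarni limit set $\Lambda_{\rm Kul}$ is the union of the complex hyperplanes tangent to $\mathbf S$ at points of $\Lambda$ [N, CLL].

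**Corollary C.** *Let $\Gamma$ be as in Theorem B.*

1. *$\Lambda_{\rm Kul}$ has positive volume if $\delta>2$, and zero volume if $\delta<2$. For $n=2$, the first assertion holds for all Zariski dense discrete groups.*
2. *If $\delta>1$, then $\{d(x,\xi):\xi\in\Lambda\}$ has positive length for every $x\in\mathbf S$.*

The closest earlier work is Dufloux's. In [D2] he proved a Marstrand theorem for Lebesgue-almost every $x$, in terms of Euclidean dimension. In [D3], using the local entropy averages of Hochman and Shmerkin [HS], he bounded the dimension of every $(\Pi_x)_*\mu$ from below by the "transverse dimension" of $\mu$, and obtained the value $\delta$ for Schottky groups in good position. Computing the transverse dimension in general is a problem raised in [D1] and stated as the main motivation of [D3].

In Euclidean spaces, the dimension of projections of self-affine measures is studied in [BHR, LPZ]. Absolute continuity in every direction is more delicate, and it can fail for self-similar measures with dense rotations [R]. Positive results were obtained recently by Jin and Sahlsten [JS] and by Algom, Rodriguez Hertz and Wang [ARW]. The latter treat planar non-linear self-conformal measures of dimension above $1$. They also treat planar self-affine measures, under an extra condition involving the Frostman exponent of the Furstenberg measure. Our groups are not conformal for the Euclidean metric either, but we need no extra condition.

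We do not recover one conclusion of [DS]: we do not know whether the projections have non-empty interior. We also leave open absolute continuity in the critical case $\delta=k$.

The proof rests on a feedback between two estimates. A bound for the mass of Euclidean balls gives a bound for the projections. Three points on a chain satisfy an approximate linear relation, and a convolution estimate then improves the bound for a $\mu$-typical centre $x$. Finally, the group converts this improvement into a better bound for Euclidean balls. When $\delta>2n-2$, the Euclidean exponent ends up above $2n-2$, where Fourier analysis applies.

Several ideas are borrowed. Renormalizing an $L^1$ Littlewood–Paley norm is the method of [JS, ARW]. Section 5.2 adapts Orponen's argument for radial projections [O]. Lemma 3.2 is a version of Khalil's flattening theorem [K], proved through repeated convolutions as in Hochman's work [H]. For ranks $k<2n-2$ we use the exponential mixing theorem of Chow and Sarkar [CS].

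Section 2 introduces the measures we work with, and Section 3 collects three Euclidean lemmas. The feedback argument is in Section 4. The theorems are proved in Section 5, whose last subsection contains two postponed technical proofs.

Throughout, $m=2n-2$. Visual balls are denoted by $B(\xi,r)$ and Euclidean balls by $B_E(y,r)$. We write $\|\lambda\|$ for the total variation of a measure, and $I_s(\lambda)$ for its Euclidean $s$-energy; see [M] for the Fourier expression of $I_s$. The norm $\|\psi\|_{\rm Lip}$ is the supremum norm plus the Lipschitz constant for $d$. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the scales and points involved, and $A\asymp B$ if $A\lesssim B\lesssim A$.

## 2. Conformal measures on the visual sphere

### 2.1. Basic facts

On the closed unit ball, put $d(z,w)=|1-\langle z,w\rangle|^{1/2}$. This function satisfies the triangle inequality [Ru, 5.1.2], and $|z-w|\le\sqrt2\,d(z,w)$. For $\xi,\zeta\in\mathbf S$,
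$$d(\xi,\zeta)^2\le|\xi-\zeta|,\qquad \zeta-\xi=h+O(d(\xi,\zeta)^2)\ \text{ for some }h\in H_\xi. \tag{2.1}$$
For $x\in\mathbf S$, the radial projection takes values in $H_x\cong\mathbb R^m$ and is given by
$$\Pi_x(z)=\frac{z-\langle z,x\rangle x}{1-\langle z,x\rangle},\qquad\text{so that}\qquad z-x=(1-\langle z,x\rangle)(\Pi_x(z)-x). \tag{2.2}$$
The kernel of $D\Pi_x(\xi)$ is $\mathbb C(\xi-x)$, and $|\langle\xi-x,\xi\rangle|=d(x,\xi)^2$. Hence $D\Pi_x(\xi)$ is bijective on $H_\xi$ for $\xi\neq x$.

Let $G=\mathbf{PU}(n,1)$. For $\gamma\in G$, put
$$\gamma^+=\gamma0,\qquad\gamma^-=\gamma^{-1}0,\qquad\rho_\gamma=(1-|\gamma^\pm|^2)^{1/2}.$$
By [Ru, 2.2.5],
$$d(\gamma z,\gamma w)=\frac{\rho_\gamma\,d(z,w)}{d(z,\gamma^-)\,d(w,\gamma^-)},\qquad d(\gamma z,\gamma^+)=\frac{\rho_\gamma}{d(z,\gamma^-)}. \tag{2.3}$$
So $\gamma$ is conformal on $(\mathbf S,d)$, with derivative $J_\gamma=\rho_\gamma\,d(\cdot,\gamma^-)^{-2}$.

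The critical exponent of a discrete group $\Gamma$ is the exponent of convergence of $\sum_\gamma\rho_\gamma^s$. A point $\xi$ is conical if, for some $M$, we have $d(\xi,\gamma^+)\le M\rho_\gamma$ for infinitely many $\gamma\in\Gamma$. Two points $a,b$ of the ball are at hyperbolic distance $\operatorname{arcosh}\big(d(a,b)^2/(d(a,a)d(b,b))\big)$. Discreteness therefore gives:

(2.4) *Only $O_M(1)$ elements $\gamma\in\Gamma$ with $\rho/M\le\rho_\gamma\le M\rho$ have $\gamma^+$ within visual distance $M\rho$ of a given point. The same holds for $\gamma^-$.*

Let $a=\gamma^-\neq0$, let $P$ be the orthogonal projection onto $\mathbb Ca$, and let $Q=\mathrm{Id}-P$. By [Ru, 2.2.1, 2.2.5], there is $W_\gamma\in\mathbf U(n)$ with $W_\gamma a=\gamma^+$ and
$$\gamma z=W_\gamma\frac{a-Pz-\rho_\gamma Qz}{1-\langle z,a\rangle}=\gamma^+-W_\gamma\frac{\rho_\gamma Qz+\rho_\gamma^2Pz}{1-\langle z,a\rangle}.$$

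**Lemma 2.1.** *Fix $\kappa>0$. Suppose that $\rho_\gamma$ is small and that $x\in\mathbf S$ satisfies $d(x,\gamma^-)\lesssim\rho_\gamma$. Then $W_\gamma x=\gamma^++O(\rho_\gamma)$ and*
$$\gamma z=\gamma^+-\rho_\gamma W_\gamma\Pi_x(z)+O(\rho_\gamma^2)$$
*on $\{|z|\le2,\ |1-\langle z,\gamma^-\rangle|\ge\kappa^2\}$. The error estimate holds in the $C^2$ norm.*

*Proof.* We have $|x-a|\lesssim\rho_\gamma$. Substitute $x$ for $a$ in $Qz/(1-\langle z,a\rangle)$. ∎

The lemma applies in particular to $x=\gamma^-/|\gamma^-|$.

### 2.2. Conformal pairs

A *quadric* is the zero set in $\mathbf S$ of $\zeta\mapsto h(1,\zeta)$, where $h$ is a Hermitian form on $\mathbb C^{n+1}$ for which this function is not identically zero on $\mathbf S$. The family of quadrics is $G$-invariant.

*Definition.* Two probability measures $\mu,\mu'$ on $\mathbf S$, with supports $\Lambda,\Lambda'$, form a *conformal pair of dimension $\delta>0$* if, for some $\kappa>0$, the following conditions hold, and also hold with $\mu$ and $\mu'$ exchanged.

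**(C1)** $\mu(B(\xi,r))\asymp r^\delta$ for $\xi\in\Lambda$ and $0<r\le1$.

**(C2)** For each small $\rho$ there are a finite set $\Sigma_\rho\subset G$ and functions $\psi_\gamma\ge0$ on $\Lambda$, with $\|\psi_\gamma\|_{\rm Lip}\lesssim1$, such that
$$\mu=\sum_{\gamma\in\Sigma_\rho}\mu_\gamma,\qquad\mu_\gamma=\rho^\delta\gamma_*(\psi_\gamma\mu).$$
For $\gamma\in\Sigma_\rho$ we have $\rho_\gamma\asymp\rho$, $d(\gamma^-,\Lambda')\lesssim\rho$, and $d(\cdot,\gamma^-)\ge2\kappa$ on $\operatorname{spt}\psi_\gamma$. The sets $\Sigma_\rho$ satisfy (2.4).

**(C3)** No non-empty relatively open subset of $\Lambda$ lies in a quadric.

Put $X_x=\{\zeta\in\Lambda:d(\zeta,x)\ge\kappa\}$. By (2.3), the support of $\mu_\gamma$ lies within $O(\rho)$ of $\gamma^+$. So a ball of radius $\rho$ meets $O(1)$ of these supports.

The balls $B(\gamma^-,C\rho)$ have bounded overlap and $\mu'$-measure $\gtrsim\rho^\delta$. Hence, for any Borel function $F\ge0$, we can choose points $x_\gamma\in\Lambda'$ with
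$$d(x_\gamma,\gamma^-)\lesssim\rho,\qquad\operatorname{spt}\psi_\gamma\subset X_{x_\gamma},\qquad\sum_{\gamma\in\Sigma_\rho}\rho^\delta F(x_\gamma)\lesssim\int F\,d\mu'. \tag{2.5}$$

**Proposition 2.2.** *Let $\Gamma<G$ be discrete and Zariski dense, with critical exponent $\delta$.*

1. *If $\Gamma$ is convex cocompact, with Patterson–Sullivan measure $\mu$, then $(\mu,\mu)$ is a conformal pair of dimension $\delta$, with $\Sigma_\rho\subset\Gamma$.*
2. *In general, there are conformal pairs supported on $\Lambda_c$ whose dimension is arbitrarily close to $\delta$.*

*Proof.* The limit set $\Lambda_\Gamma$ is Zariski dense in $\mathbf S$, because its Zariski closure is $G$-invariant. By minimality, finitely many translates of any non-empty open subset of $\Lambda_\Gamma$ cover $\Lambda_\Gamma$. Since $\mathbf S$ is irreducible, $\Lambda_\Gamma$ satisfies (C3).

(1) We have $\mu(\gamma A)=\int_AJ_\gamma^\delta\,d\mu$, and (C1) is Sullivan's shadow lemma [Co]. Let $\Sigma_\rho=\{\gamma:\rho/M\le\rho_\gamma\le M\rho\}$. By convex cocompactness, for $M$ large, the balls $B(\gamma^+,M\rho)$, $\gamma\in\Sigma_\rho$, cover $\Lambda$. Take an $O(1/\rho)$-Lipschitz partition of unity $(\chi_\gamma)$ on $\Lambda$, subordinate to the doubled balls, and put
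$$\psi_\gamma=(\chi_\gamma\circ\gamma)(J_\gamma/\rho)^\delta.$$
The properties of $\psi_\gamma$ follow from (2.3). Applying (2.3) to $\gamma^{-1}$ and to a limit point far from $\gamma^+$ gives $d(\gamma^-,\Lambda)\lesssim\rho$.

(2) We follow Bishop and Jones [BJ]. Fix $0<s'<s<\delta$. Consider the pairs $(p,q)\in\Lambda_\Gamma^2$ such that $\sum\rho_\gamma^s$, taken over the $\gamma$ with $(\gamma^+,\gamma^-)$ in any given neighbourhood of $(p,q)$, diverges. These pairs form a non-empty closed $\Gamma\times\Gamma$-invariant set. By minimality, this set is all of $\Lambda_\Gamma^2$.

Choose distinct limit points $p_0,\dots,p_N,q_0,\dots,q_N$ such that neither $\{p_1,\dots,p_N\}$ nor $\{q_1,\dots,q_N\}$ lies in a quadric. This is an open condition. Take $\varepsilon$ so small that it persists under $\varepsilon$-perturbations, and that the points are more than $3\varepsilon$ apart. Let $U^+$ and $U^-$ be the closed visual $\varepsilon$-neighbourhoods of $\{p_i\}$ and $\{q_i\}$ in the closed ball.

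For infinitely many $j$, at least $2^{js'}$ elements have $2^{-j-1}<\rho_\gamma\le2^{-j}$ and $(\gamma^+,\gamma^-)$ within $\varepsilon/2$ of $(p_0,q_0)$. By (2.4), we can keep $\gtrsim_M2^{js'}$ of them, so that both the $\gamma^+$ and the $\gamma^-$ are $M2^{-j}$-separated. For each $i\ge1$, add one element with $(\gamma^+,\gamma^-)$ within $\varepsilon/2$ of $(p_i,q_i)$ and $\rho_\gamma$ small. Call the resulting set $F$.

Take $M$, and then $j$, large. By (2.3), the elements of $F$ map $U^+$ to disjoint subsets of $U^+$ and contract it by a factor of at least $2$. Their inverses do the same on $U^-$. Let $\Lambda,\Lambda'\subset\mathbf S$ be the two attractors.

Every non-empty word $w$ in $F$ has $w^\pm\in U^\pm$. So on $\Lambda$ we have
$$J_w\asymp\rho_w,\qquad d(w\zeta,w\zeta')\asymp\rho_w\,d(\zeta,\zeta'),\qquad d(w\zeta,w^+)\asymp\rho_w,$$
with constants depending only on $\varepsilon$. In particular $\Lambda\subset\Lambda_c$, and likewise $\Lambda'\subset\Lambda_c$.

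As for any conformal iterated function system with bounded distortion, there are $\delta'>0$ and a probability measure $\mu$ on $\Lambda$ such that
$$\mu=\sum_{g\in F}g_*(J_g^{\delta'}\mu).$$
The exponent is characterized by $\sum_{|w|=l}\rho_w^{\delta'}\asymp1$ for all $l$. Since $\rho_{w^{-1}}=\rho_w$, the inverse system gives a measure $\mu'$ on $\Lambda'$ with the same exponent. Taking $l=1$ shows that $\delta'\ge s'-o(1)$ as $j\to\infty$.

We have $\mu(w\Lambda)\asymp\rho_w^{\delta'}$, which together with the separation gives (C1). For (C2), let $\Sigma_\rho$ consist of the words with $\rho_w\le\rho$ that have no shorter such prefix, and put $\psi_w=(J_w/\rho)^{\delta'}$. Finally, $\Lambda$ comes within $\varepsilon$ of each $p_i$, so it lies in no quadric. Each non-empty open subset of $\Lambda$ contains some $w\Lambda$, so (C3) holds. The same arguments apply to $\mu'$. ∎

### 2.3. Cubes

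From now on, $(\mu,\mu')$ is a conformal pair of dimension $\delta$. Fix nested Borel partitions of $\Lambda$ into *cubes* [Ch], such that a cube $Q$ of generation $j$ satisfies
$$\Lambda\cap B(\xi_Q,c2^{-j})\subset Q\subset B(\xi_Q,C2^{-j})$$
for some $\xi_Q\in\Lambda$. A cube has *size $r$* if $2^{-j}\le r<2^{1-j}$. Do the same for $\Lambda'$.

**Lemma 2.3.** *Fix $c_0>0$. Let $Q$ be a cube of small size $\rho$, and let $v$ be a unit vector with $|\langle v,\xi_Q\rangle|^2\le1-c_0$. Then the variance of $\operatorname{Re}\langle\cdot,v\rangle$ for the measure $\mu|Q/\mu(Q)$ is $\gtrsim\rho^2$.*

*Proof.* Let $\rho'=c'\rho$, with $c'$ a small constant. The ball $B(\xi_Q,\rho')$ meets $O(1)$ of the supports of the $\mu_\gamma$, $\gamma\in\Sigma_{\rho'}$. By (C1), one of these $\gamma$ has $\int\psi_\gamma\,d\mu\gtrsim1$. Hence $\psi_\gamma>0$ on $\Lambda\cap B$, for some open ball $B$ centred on $\Lambda$, of fixed radius less than $\kappa/2$.

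Let $x=\gamma^-/|\gamma^-|$, and let $v'$ be the component of $W_\gamma^{-1}v$ in $H_x$. Since $W_\gamma x=\xi_Q+O(\rho')$, we have $|v'|\gtrsim1$. For $\zeta,\zeta'\in\Lambda\cap B$, Lemma 2.1 gives
$$\operatorname{Re}\langle\gamma\zeta-\gamma\zeta',v\rangle=-\rho_\gamma\operatorname{Re}\langle\Pi_x\zeta-\Pi_x\zeta',v'\rangle+O(\rho'^2).$$

Each level set of $\operatorname{Re}\langle\Pi_x(\cdot),v'\rangle$ lies in a quadric, as one sees by clearing the denominator $|1-\langle\cdot,x\rangle|^2$. By (C3), the oscillation of this function on $\Lambda\cap B$ is positive. It is lower semicontinuous in $x$, $v'$ and the centre of $B$, which range over a compact set. So it is $\gtrsim1$.

We have found two points of $\Lambda\cap B(\xi_Q,C\rho')$ at which the values of $\operatorname{Re}\langle\cdot,v\rangle$ differ by $\gtrsim\rho$. If $c'$ is small, the balls in $\Lambda$ of radius $c''\rho$ about them lie in $Q$. We conclude by (C1). ∎

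## 3. Regularity of measures in Euclidean spaces

For a finite signed measure $\lambda$ on $\mathbb R^k$, define the seminorm
$$N_r(\lambda)=\sup\Big|\,r\int\partial_vV\,d\lambda\Big|.$$
The supremum is over unit vectors $v$ and functions $V\in C^2$ with $\|D^jV\|_\infty\le r^{-j}$ for $j=0,1,2$.

**Lemma 3.1.**

1. *$N_r(\lambda)\le\|\lambda\|$. If $|g-g'|\le\varepsilon$ on the support of $\nu$, then $N_r(g_*\nu)\le N_r(g'_*\nu)+\varepsilon\|\nu\|/r$.*
2. *Let $A(y)=c+\rho Ly$, where the linear map $L$ and one of its right inverses have norm at most $K$. Then $N_{\rho r}(A_*\lambda)\lesssim_KN_r(\lambda)$.*
3. *If $\lambda$ is supported in a fixed ball, $r\le1$ and $0<\beta\le1$, then $N_r(\lambda)\lesssim r^\beta\big(\int|\hat\lambda(\omega)|^2|\omega|^{2\beta}d\omega\big)^{1/2}$.*
4. *If $\|\lambda\|\le1$ and $N_r(\lambda)\le r^\eta$ for all $r\le1$, then $\lambda$ has a density of $L^p$ norm $\lesssim1$, for each $1\le p<1+\eta/k$.*

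*Proof.* Part (1) is immediate, and (2) is the chain rule. For (3), multiply $V$ by a fixed cut-off function. Interpolation then gives $\|r\partial_vV\|_{\dot H^{-\beta}}\le r\|V\|_{\dot H^{1-\beta}}\lesssim r^\beta$.

For (4), let $\varphi_r$ be the Gaussian of variance $r^2$, so that $r\partial_r\varphi_r=\sum_ir\partial_i(r\partial_i\varphi_r)$. If $|h|\le1$, the functions $h*r\partial_i\varphi_r$ are bounded multiples of test functions for $N_r$. By duality, $\|(\varphi_{2r}-\varphi_r)*\lambda\|_1\lesssim r^\eta$. The supremum norm of the same function is $\lesssim r^{-k}$. Interpolate, and sum over dyadic $r$. ∎

The next lemma is proved in Section 5.6.

**Lemma 3.2.** *Let $Y$ be a random vector in $\mathbb R^m$, and let $(\mathcal F_j)_{j\ge0}$ be a filtration. Suppose that, for all $j$ and all unit vectors $v$,*
$$|Y-\mathbb E[Y|\mathcal F_j]|\le K2^{-j},\qquad\operatorname{Var}(v\cdot Y\,|\,\mathcal F_j)\ge K^{-1}4^{-j}.$$
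*For each $\varepsilon>0$ there are $q\geq1$ and $C$, depending only on $m,K,\varepsilon$, such that*
$$\int_{|\omega|\le T}|\mathbb E\,e^{i\omega\cdot Y}|^q\,d\omega\le CT^\varepsilon\qquad\text{for all }T\ge1.$$

**Lemma 3.3.** *Let $0\le\nu\le\mu$ be finite measures on $\mathbb C^n$, with $\nu(B_E(y,u))\le M$ for all $y$. Then*
$$\mu\{\xi:\mu(B_E(\xi,u))>2M\}\lesssim\|\mu-\nu\|.$$

*Proof.* Cover this set by balls of radius $u$ centred in it, with bounded overlap. Each such ball $B$ satisfies $\mu(B)\le2(\mu-\nu)(B)$. ∎

## 4. Conformal measures and the Euclidean metric

For $\alpha>0$ and $t>0$, put
$$\Lambda_t=\Lambda_t^\alpha=\{\xi\in\Lambda:\mu(B_E(\xi,u))\le u^\alpha\text{ for all }0<u\le t\}.$$
Call $\alpha$ *admissible* if $\mu(\Lambda\setminus\Lambda_t)\lesssim t^\eta$ for some $\eta>0$.

**Proposition 4.1.** *Every $\alpha<\frac12(\delta+\min\{\delta,m\})$ is admissible.*

By symmetry, the same holds for $\mu'$.

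### 4.1. From Euclidean balls to tubes

We say that $f$ is *$K$-regular* on $X\subset\mathbf S$ if two conditions hold. First, its $C^2$ norm on the Euclidean $1/K$-neighbourhood of $X$ is at most $K$. Second, $Df(\xi)|H_\xi$ has a right inverse of norm at most $K$ for every $\xi\in X$. The maps $\Pi_x$ are uniformly regular on $\{d(\cdot,x)\ge\kappa/2\}$.

Call a set $Y\subset\mathbf S$ *$r$-thin* if
$$|\xi-\zeta|\lesssim r+d(\xi,\zeta)^2\qquad\text{for all }\xi,\zeta\in Y.$$
By (2.1) and Taylor's formula, $Y$ is $r$-thin whenever some regular map $f:Y\to\mathbb R^m$ has $\operatorname{diam}f(Y)\lesssim r$.

**Lemma 4.2.** *Let $\tau=2\alpha-\delta$ and $a=2^{-I}$, with $I\ge1$ an integer. Let $r$ be small, with $r^a\le t$, and let $Y\subset\Lambda_t$ be $r$-thin.*

1. *If $Y$ lies in a visual ball of radius $r^a$, then it meets $\lesssim r^{(1-a)(\tau-\delta)}$ cubes of size $r$.*
2. *In general, $Y$ meets $\lesssim r^{(1-a)\tau-\delta}$ cubes of size $r$.*

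*Proof.* Put $r_i=r^{2^{-i}}$. Let $i<I$, and let $Q$ be a cube of size $r_{i+1}=\sqrt{r_i}$ that meets $Y$. The set $Y\cap Q$ has Euclidean diameter $\lesssim r_i$. So all cubes of size $r_i$ that meet it lie in one ball $B_E(\xi,Cr_i)$, with $\xi\in\Lambda_t$ and $Cr_i\le t$. There are $\lesssim r_i^{\alpha-\delta}$ of them.

Multiplying over $0\le i<I$ and using $\prod r_i=r^{2(1-a)}$, we obtain (1). For (2), cover $\Lambda$ by $\lesssim r^{-a\delta}$ balls of radius $r^a$. ∎

### 4.2. Proof of Proposition 4.1

By (2.1) and (C1), every $\alpha<\delta/2$ is admissible. Let $\alpha^*$ be the supremum of the admissible exponents, and put $\tau^*=2\alpha^*-\delta$. Suppose that $\tau^*<\min\{\delta,m\}$.

Put $\varepsilon=(m-\tau^*)/4$. Let $q$ be given by Lemma 3.2, for a constant $K$ which will depend only on the conformal pair, and put $\theta=\varepsilon/q$. Choose $a=2^{-I}$, $I\ge2$, with $3am\le\theta/4$, and put
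$$\sigma=\min\{\theta/4,\ a(\delta-\tau^*)\}>0.$$
Fix an admissible $\alpha>\alpha^*-\sigma/5$, and let $\tau=2\alpha-\delta\le\tau^*$. We will reach a contradiction by showing that $\alpha+\sigma/5$ is admissible.

Let $r$ be small, $t=r^a$, and
$$\mathcal T=\{(x,\xi,\zeta):x\in\Lambda',\ \xi,\zeta\in\Lambda_t\cap X_x,\ |\Pi_x\xi-\Pi_x\zeta|\le r\}.$$
The main step is the estimate
$$(\mu'\times\mu\times\mu)(\mathcal T)\lesssim r^{\tau+\sigma}. \tag{4.1}$$

*Nearby pairs.* Fix $x$ and $\xi$. By Lemma 4.2(1), the points $\zeta$ with $(x,\xi,\zeta)\in\mathcal T$ and $d(\xi,\zeta)\le r^a$ have measure $\lesssim r^{\tau+a(\delta-\tau)}\le r^{\tau+\sigma}$. It remains to estimate the part $\mathcal T'$ of $\mathcal T$ where $d(\xi,\zeta)>r^a$.

*Counting cubes.* Let $\rho=\sqrt r$. A triple $(Q_0,Q_1,Q_2)$ of cubes of size $\rho$ is *active* if its product meets $\mathcal T'$.

Fix $Q_0$, $Q_1$ and a point $x_0\in Q_0$. The points $\zeta$ that occur in $\mathcal T'\cap(Q_0\times Q_1\times\Lambda)$ have a $\Pi_{x_0}$-image of diameter $\lesssim\rho$, so they form a $\rho$-thin subset of $\Lambda_t$. Apply Lemma 4.2(2) with $(\rho,2a)$ in place of $(r,a)$. It shows that $\lesssim\rho^{\tau-\delta}r^{-am}$ choices of $Q_2$ are active. Thus the active triples have total mass
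$$\lesssim\rho^\tau r^{-am}. \tag{4.2}$$

*Linearization.* Fix an active triple, and a point $(x_0,\xi_0,\zeta_0)\in\mathcal T'$ in it. By (2.2), every $(x,\xi,\zeta)\in\mathcal T$ satisfies
$$\zeta-x=\lambda(\xi-x)+O(r),\qquad\lambda=\frac{1-\langle\zeta,x\rangle}{1-\langle\xi,x\rangle},\qquad|\lambda|\asymp1. \tag{4.3}$$
Let $\lambda_0$ be the value of $\lambda$ at $(x_0,\xi_0,\zeta_0)$. Then $\lambda=\lambda_0+O(\rho)$ on the triple. Since $|\zeta_0-\xi_0|\ge r^{2a}$, we also have $|1-\lambda_0|\gtrsim r^{2a}$.

Let $e$ be the unit vector along $\xi_0-x_0$, and let $P_e$ be the orthogonal projection onto $e^\perp\cong\mathbb R^m$. Put $Z(y)=\rho^{-1}P_e(y-x_0)$. This map is bounded on the three cubes. Applying $P_e$ to (4.3), we find that all points of $\mathcal T$ in the triple satisfy
$$Z(\zeta)-\lambda_0Z(\xi)-(1-\lambda_0)Z(x)=O(\rho). \tag{4.4}$$

Moreover, $|\langle e,\cdot\rangle|\gtrsim1$ on the three cubes. Indeed, for $y=\xi_0$ or $\zeta_0$ we have $|\langle y-x_0,y\rangle|=|\langle y-x_0,x_0\rangle|\ge\kappa^2$, and $y-x_0$ is within $O(r)$ of a bounded multiple of $e$. In particular, $P_e$ is regular on the three cubes.

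*The Fourier estimate.* Let $\nu_0,\nu_1,\nu_2$ be the images of
$$\frac{\mu'|Q_0}{\mu'(Q_0)},\qquad\frac{\mu|Q_1\cap\Lambda_t}{\mu(Q_1)},\qquad\frac{\mu|Q_2\cap\Lambda_t}{\mu(Q_2)}$$
under $Z$, $\lambda_0Z$ and $Z$, respectively. For $i=1,2$, the preimage in $Q_i$ of a ball of radius $\rho$ is $r$-thin, and so has Euclidean diameter $\lesssim r$. Hence $\nu_i(B_E(y,\rho))\lesssim r^\alpha\rho^{-\delta}=\rho^\tau$ for all $y$. Therefore
$$\int_{|\omega|\le1/\rho}|\hat\nu_i|^2\,d\omega\lesssim\rho^{\tau-m},\qquad i=1,2. \tag{4.5}$$

A unit vector $v\in e^\perp$ satisfies $|\langle v,x\rangle|^2\le1-|\langle e,x\rangle|^2$. So Lemma 2.3, for $\mu'$, applies to $v$ on every subcube of $Q_0$. Thus $\nu_0$ satisfies the hypotheses of Lemma 3.2, with the filtration given by these subcubes and a uniform constant $K$. By Chebyshev's inequality, the set
$$\Omega=\{|\omega|\le1/\rho:\ |\hat\nu_0((1-\bar\lambda_0)\omega)|>\rho^\theta\}$$
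has Lebesgue measure $\lesssim|1-\lambda_0|^{-m}\rho^{-q\theta-\varepsilon}\lesssim r^{-2am}\rho^{-2\varepsilon}$.

Majorize the indicator of (4.4) by a function whose Fourier transform is supported in $\{|\omega|\le1/\rho\}$. We then see that the proportion of the triple occupied by $\mathcal T$ is
$$\lesssim\rho^m\int_{|\omega|\le1/\rho}|\hat\nu_1(\omega)\hat\nu_2(\omega)\hat\nu_0((1-\bar\lambda_0)\omega)|\,d\omega\lesssim\rho^{\tau+\theta}+r^{-2am}\rho^{m-2\varepsilon}.$$
Here we used (4.5) outside $\Omega$, and the trivial bound on $\Omega$. Since $m-2\varepsilon\ge\tau+\theta$, the proportion is $\lesssim r^{-2am}\rho^{\tau+\theta}$. By (4.2), $\mathcal T'$ has mass $\lesssim r^{\tau+\theta/2-3am}\le r^{\tau+\sigma}$. This proves (4.1).

*Renormalization.* Let $Y_x$ be the set of $\xi\in\Lambda_t\cap X_x$ such that
$$\mu\{\zeta:(x,\xi,\zeta)\in\mathcal T\}\le r^{\tau+\sigma/2}.$$
By (4.1) and the admissibility of $\alpha$, we have $\int\mu(X_x\setminus Y_x)\,d\mu'(x)\lesssim r^{\eta}$ for some $\eta>0$. Apply (C2) at scale $r$, choose the points $x_\gamma$ by (2.5) with $F(x)=\mu(X_x\setminus Y_x)$, and put
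$$\nu=\sum_{\gamma\in\Sigma_r}r^\delta\gamma_*(\psi_\gamma\,\mu|Y_{x_\gamma}).$$
Then $\nu\le\mu$ and $\|\mu-\nu\|\lesssim r^\eta$.

A Euclidean ball of radius $r^2$ meets $O(1)$ of the supports of the $\mu_\gamma$. By Lemma 2.1, its preimage under $\gamma$ in $\operatorname{spt}\psi_\gamma$ has a $\Pi_{x_\gamma}$-image of diameter $\lesssim r$. Cover that image by $O(1)$ sets of diameter $r$. The definition of $Y_x$ gives
$$\nu(B_E(y,r^2))\lesssim r^{\delta+\tau+\sigma/2}=(r^2)^{\alpha+\sigma/4}\qquad\text{for all }y.$$
Apply Lemma 3.3 with $u=r^2$, and sum over dyadic values of $u$. It follows that $\alpha+\sigma/5$ is admissible. ∎

**Corollary 4.3.** *Let $0<\tau<\min\{\delta,m\}$. There are an admissible $\alpha$ and a constant $C$ such that, for every map $f$ to $\mathbb R^m$ that is $K$-regular on a Borel set $X$,*
$$f_*(\mu|\Lambda_t\cap X)(B_E(y,r))\lesssim_Kt^{-C}r^\tau\qquad\text{for all }y\in\mathbb R^m,\ r>0,\ 0<t\le1.$$

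*Proof.* Choose $\alpha$ and $a$ with $(1-a)(2\alpha-\delta)\ge\tau$. If $r$ is small and $r^a\le t$, use Lemma 4.2(2). Otherwise the bound is trivial, with $C=\tau/a$. ∎

## 5. Projections of limit sets

### 5.1. Statement of the main result

**Theorem 5.1.** *Let $(\mu,\mu')$ be a conformal pair of dimension $\delta>k$. Assume either that $k=m$, or that $k<m$ and $\mu=\mu'$ is the Patterson–Sullivan measure of a Zariski dense convex cocompact group.*

*Then there is $\eta>0$ with the following property. If $f$ is a map to $\mathbb R^k$ that is $K$-regular on $X\subset\Lambda$, and $\varphi$ is a Lipschitz function on $\Lambda$ supported in $X$, then*
$$N_r(f_*(\varphi\mu))\lesssim_K\|\varphi\|_{\rm Lip}\,r^\eta\qquad\text{for }0<r\le1.$$

We first prove two averaged versions. Let $\Psi_x$ be the set of functions on $\Lambda$ that vanish outside $X_x$ and have $\|\psi\|_{\rm Lip}\le1$. For a linear map $L:H_x\to\mathbb R^k$, put
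$$\Phi_u(x)=\sup_{\psi\in\Psi_x}N_u\big((\Pi_x)_*(\psi\mu)\big),\qquad\Phi_u(x,L)=\sup_{\psi\in\Psi_x}N_u\big((L\Pi_x)_*(\psi\mu)\big).$$

### 5.2. Typical centres

**Lemma 5.2.** *If $\delta>m$, there are $\eta>0$ and Borel functions $F_u\ge\Phi_u$ on $\Lambda'$ with $\int F_u\,d\mu'\lesssim u^\eta$.*

*Proof.* By Proposition 4.1, some $\alpha>m$ is admissible for both measures. Fix $s$ with $m<s<\min\{\alpha,m+2\}$. Let $t=u^\theta$, where $\theta>0$ is small, and put $\nu=\mu|\Lambda_t$ and $\nu'=\mu'|\Lambda'_t$. These measures give mass $\lesssim t^{-\alpha}r^\alpha$ to Euclidean balls of radius $r$, so their $s$-energies are $\lesssim t^{-\alpha}$.

For a cube $Q$ of size $t$, let $\nu_Q=\nu|Q$. Let $\tilde\nu_Q$ be its convolution with a smooth compactly supported approximate identity at scale $\sqrt u$. Write $w_x(z)=|z-x|^{-m}$, and put
$$T_Q(x)=\big\|(\Pi_x)_*\big(w_x(\nu_Q-\tilde\nu_Q)\big)\big\|$$
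if $d(x,Q)\ge\kappa/2$, and $T_Q(x)=0$ otherwise.

If $Q$ meets $X_x$ and $\psi\in\Psi_x$, then $\psi=c_Qw_x+O(t)$ on $Q$, for a constant $|c_Q|\lesssim1$. For $v\in H_x$, the vector field $(1-\langle z,x\rangle)v$ is divergence-free, and $D\Pi_x$ sends it to $v$. Integrating by parts along it gives
$$N_u\big((\Pi_x)_*(w_x\tilde\nu_Q)\big)\lesssim u\|\nabla(w_x\tilde\nu_Q)\|_1\lesssim\sqrt u\,\nu(Q).$$
Consequently,
$$\Phi_u(x)\lesssim t+\mu(\Lambda\setminus\Lambda_t)+\sqrt u+\sum_QT_Q(x). \tag{5.1}$$

Let $g$ be a smooth compactly supported function vanishing near $x$. By polar coordinates centred at $x$, the image of $w_xg$ under $z\mapsto[z-x]\in\mathbb P^{n-1}_{\mathbb C}$ has density $c\,((P_e)_*g)(P_ex)$ at $[e]$. By (2.2), $\Pi_x$ factors through this map. Integrate over those $x$ for which $g$ vanishes near $x$ and on the polar set of $\Pi_x$. The Cauchy–Schwarz inequality gives
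$$\int\|(\Pi_x)_*(w_xg)\|\,d\nu'(x)\lesssim\Big(\int\|(P_e)_*g\|_2^2\,de\Big)^{1/2}\Big(\int\|(P_e)_*\nu'\|_2^2\,de\Big)^{1/2}.$$
By Plancherel's theorem and unitary invariance,
$$\int\|(P_e)_*g\|_2^2\,de=c\int_{\mathbb C^n}|\hat g(\omega)|^2|\omega|^{-2}\,d\omega.$$
For $\nu'$, this integral is a multiple of $I_m(\nu')\lesssim t^{-\alpha}$.

Now take for $g$ a mollification of $\nu_Q-\tilde\nu_Q$. Then $|\hat g|^2\lesssim|\hat\nu_Q|^2(\sqrt u\,|\omega|)^{s-m}$, so the integral is $\lesssim u^{(s-m)/2}I_s(\nu_Q)$. We remove the mollification by the lower semicontinuity of total variation and Fatou's lemma, and obtain
$$\int T_Q\,d\nu'\lesssim t^{-\alpha}u^{(s-m)/4}.$$
There are $\lesssim t^{-\delta}$ cubes, so we choose $\theta<(s-m)/(4\alpha+4\delta)$. Let $F_u$ be a constant multiple of the right side of (5.1) on $\Lambda'_t$, and let $F_u=1$ elsewhere. ∎

### 5.3. Typical rotations

**Lemma 5.3.** *Let $k<\min\{\delta,m\}$. There is $\eta>0$ such that, for every $x\in\mathbf S$ and every $L:H_x\to\mathbb R^k$ as in Lemma 3.1(2),*
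$$\int_{\mathbf U(H_x)}\Phi_u(x,LR)\,dR\lesssim_Ku^\eta.$$

*Proof.* Choose $\beta\in(0,1]$ and $\tau$ with $k+2\beta<\tau<\min\{\delta,m\}$, and take $\Lambda_t$ from Corollary 4.3, with $t=u^\theta$. For a cube $Q$ of size $t$ that meets $X_x$, the measure $\lambda_Q=(\Pi_x)_*(\mu|Q\cap\Lambda_t)$ satisfies $I_{k+2\beta}(\lambda_Q)\lesssim t^{-C}$. Each $\psi\in\Psi_x$ is constant on $Q$ up to $O(t)$. Hence
$$\Phi_u(x,LR)\lesssim t+\mu(\Lambda\setminus\Lambda_t)+\sum_QN_u((LR)_*\lambda_Q).$$
The group $\mathbf U(H_x)$ is transitive on spheres, so
$$\int\!\!\int_{\mathbb R^k}|\hat\lambda_Q(R^*L^*\omega)|^2|\omega|^{2\beta}\,d\omega\,dR\lesssim\int_{H_x}|\hat\lambda_Q(\omega)|^2|\omega|^{k+2\beta-m}\,d\omega\lesssim t^{-C}.$$
By Lemma 3.1(3), the sum over $Q$ has average $\lesssim t^{-\delta-C/2}u^\beta$. Take $\theta$ small. ∎

To use this lemma, we need the rotations $W_\gamma$ to be well distributed. The proof is in Section 5.6.

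**Lemma 5.4.** *Let $\Gamma$ be torsion-free, convex cocompact and Zariski dense. There is $\theta\in(0,1)$ with the following property. Let $\rho$ be small and $\varepsilon=\rho^\theta$. Let $x,p\in\Lambda$, and let $W\in\mathbf U(n)$ satisfy $Wx=p$. Then*
$$\#\{\gamma\in\Sigma_\rho:\ d(\gamma^-,x)\le C\varepsilon,\ d(\gamma^+,p)\le C\varepsilon,\ \|W_\gamma-W\|\le C\varepsilon\}\lesssim_C\rho^{-\delta}\varepsilon^{2\delta+(n-1)^2}.$$

### 5.4. Proof of the main result

We may assume that $\|\varphi\|_{\rm Lip}\le1$ and that $r$ is small. By (C2),
$$f_*(\varphi\mu)=\sum_{\gamma\in\Sigma_\rho}\rho^\delta(f\circ\gamma)_*(\tilde\psi_\gamma\mu),\qquad\tilde\psi_\gamma=(\varphi\circ\gamma)\psi_\gamma,\quad\|\tilde\psi_\gamma\|_{\rm Lip}\lesssim1.$$
Only those $\gamma$ with $\gamma^+$ within $O(\rho)$ of $X$ contribute. If $d(x,\gamma^-)\lesssim\rho$, then Lemma 2.1 and Taylor's formula give, on $\operatorname{spt}\psi_\gamma$,
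$$f\circ\gamma=f(\gamma^+)-\rho_\gamma\,Df(\gamma^+)W_\gamma\Pi_x+O(\rho^2). \tag{5.2}$$
The map $W_\gamma$ sends $H_x$ onto $H_{W_\gamma x}$, and $W_\gamma x$ is within $O(\rho)$ of $X$. So $Df(\gamma^+)W_\gamma|H_x$ has a bounded right inverse.

*The case $k=m$.* Define $\rho$ by $r=\rho^{3/2}$, and let $u=\sqrt\rho$. Choose the points $x_\gamma$ by (2.5), with $F=F_u$ from Lemma 5.2. By (5.2) and Lemma 3.1(1)–(2),
$$N_r(f_*(\varphi\mu))\lesssim\sum_\gamma\rho^\delta\big(\Phi_u(x_\gamma)+\rho^2/r\big)\lesssim u^\eta+u.$$
Since $u=r^{1/3}$, this is the required bound.

*The case $k<m$.* By Selberg's lemma, we may replace $\Gamma$ by a torsion-free subgroup of finite index. This changes neither $\Lambda$, $\delta$ nor $\mu$. Let $\varepsilon=\rho^\theta$ be as in Lemma 5.4, put $u=\sqrt\varepsilon$, and define $\rho$ by $r=\rho u$.

Take a visual $\varepsilon$-net of $\Lambda$; it has $\lesssim\varepsilon^{-\delta}$ points. For each pair $(x,p)$ of net points, take a maximal $\varepsilon$-separated subset of the coset $\{W\in\mathbf U(n):Wx=p\}$, which has dimension $(n-1)^2$. Assign to each contributing $\gamma$ a triple $(x,p,W)$ from these nets, within $O(\varepsilon)$ of $(\gamma^-,\gamma^+,W_\gamma)$.

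By (5.2), applied at the point $\gamma^-/|\gamma^-|$,
$$f\circ\gamma=f(\gamma^+)-\rho_\gamma\,Df(p)W\Pi_x+O(\rho\varepsilon)\qquad\text{on }\operatorname{spt}\psi_\gamma.$$
Lemmas 3.1 and 5.4 now give
$$N_r(f_*(\varphi\mu))\lesssim u+\sum_{x,p}\varepsilon^{2\delta}\sum_W\varepsilon^{(n-1)^2}\,\Phi_u(x,Df(p)W),$$
where $p$ runs over the net points within $O(\varepsilon)$ of $X$.

By Lemma 3.1(1), moving $W$ by $\varepsilon$ changes $\Phi_u(x,Df(p)W)$ by $O(\varepsilon/u)=O(u)$. So the inner sum is bounded by a constant times the average over the coset, plus $O(u)$. By Lemma 5.3, it is $\lesssim u^\eta+u$. There are $\lesssim\varepsilon^{-2\delta}$ pairs $(x,p)$, and $u$ is a fixed power of $r$. This completes the proof. ∎

### 5.5. Proofs of Theorems A and B and Corollary C

*Proof of Theorem A.* By its definition, $\Lambda_c$ has visual dimension at most $\delta$. Since $\Pi_x$ is locally Lipschitz away from $x$, this gives the upper bound.

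Take a conformal pair on $\Lambda_c$ of dimension $\delta'$ close to $\delta$, and a compact set $X\not\ni x$ which is a neighbourhood in $\Lambda$ of one of its points. For small $t$, the measure $\mu|\Lambda_t\cap X$ is non-zero. By Corollary 4.3, $\Pi_x(X)$ has dimension at least $\min\{\delta',m\}$.

If $\delta>m$, take $\delta'>m$. By Theorem 5.1 and Lemma 3.1(4), $\Pi_x(X)$ carries a non-zero absolutely continuous measure. ∎

*Proof of Theorem B.* Choose a Lipschitz function $\varphi\ge\mathbf 1_X$ on $\Lambda$, supported where $f$ is regular. Part (1) follows from Theorem 5.1 and Lemma 3.1(4). For the last assertion of the theorem, exhaust $\Lambda\setminus\{x\}$ by compact sets.

We prove (2). Let $\rho$ be small, and let $\gamma\in\Sigma_\rho$ be such that $\operatorname{spt}\mu_\gamma$ meets $X$. By Lemma 2.1, the maps $\rho^{-1}(f\circ\gamma-f(\gamma^+))$ are uniformly regular on $\operatorname{spt}\psi_\gamma$. Apply Theorem 5.1 and Lemma 3.1(4) to these maps. A cube $Q$ of size $\rho$ meets $O(1)$ of the supports of the $\mu_\gamma$, so the density $g_Q$ of $f_*(\mu|Q\cap X)$ satisfies
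$$\int g_Q^p\lesssim\rho^{\delta p-k(p-1)}.$$
For $\varepsilon>0$, Chebyshev's inequality gives
$$\mu\{\xi\in Q\cap X:\ g_Q(f(\xi))>\rho^{\delta-k-\varepsilon}\}\lesssim\rho^{\delta+\varepsilon(p-1)}.$$
This is summable over all cubes.

The conditional measure of $\mu|X$ on $f^{-1}(y)$ gives $Q$ the mass $g_Q(y)/g(y)$, where $g$ is the density of $f_*(\mu|X)$. By the Borel–Cantelli lemma and the mass distribution principle, almost every fibre has dimension at least $\delta-k$. The reverse inequality follows from Eilenberg's inequality [F, 2.10.25], since $\Lambda$ has finite $\delta$-dimensional Hausdorff measure. ∎

*Proof of Corollary C.* For $e\in\mathbf S$, the map $f_e=\langle\cdot,e\rangle$ is a horizontal submersion to $\mathbb C$ outside the circle $\mathbf S\cap\mathbb Ce$. By (C3), this circle does not contain the support of any measure belonging to a conformal pair.

If $\delta>2$, Theorem B shows that $f_e(\Lambda)$ has positive area. For $n=2$ and an arbitrary Zariski dense discrete group, the same follows from Proposition 2.2(2) and Theorem 5.1. If $\delta<2$ and $\Gamma$ is convex cocompact, then $f_e(\Lambda)$ has zero area.

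The hyperplane tangent at $\xi$ is $\{w:\langle w,\xi\rangle=1\}$. So $ze\in\Lambda_{\rm Kul}$ if and only if $1/\bar z\in f_e(\Lambda)$. Integrating over the lines $\mathbb Ce$ gives (1).

For (2), the function $d(x,\cdot)$ is a horizontal submersion to $\mathbb R$ outside $\mathbf S\cap\mathbb Cx$, and Theorem B applies. ∎

### 5.6. Technical lemmas

*Proof of Lemma 3.2.* Let $b$ be a large integer, and put $q=4^b$. Until $b$ is chosen, all constants depend only on $m$ and $K$.

Let $Z$ be the sum of $q/2$ copies of $Y$ and $q/2$ copies of $-Y$, all independent. The characteristic function of $Z$ is $|\mathbb E\,e^{i\omega\cdot Y}|^q$. Let $Z_j$ be the conditional expectation of $Z$ at time $j$ of the product filtration.

Condition on time $j$. Then $\Delta=2^j(Z_{j+b}-Z_j)$ is a sum of $q$ independent centred vectors. Each has norm at most $2K$, and has variance at least $K^{-1}-K^24^{-b}\ge(2K)^{-1}$ in every direction. So their characteristic functions have modulus at most $e^{-c|\omega|^2}$ for $|\omega|\le c$.

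Split $\Delta$ into two sums of $q/2$ terms. By Esseen's concentration inequality, each half lies in a given unit ball with probability $\lesssim q^{-m/2}$. By Hoeffding's inequality, its norm exceeds $s$ with probability $\lesssim e^{-cs^2/q}\lesssim e^{-2s/\sqrt q}$.

If $|\Delta-y|\le1$, then one of the halves has norm at least $(|y|-1)/2$. Condition on that half, and use the concentration bound for the other. This gives
$$\mathbb P(|\Delta-y|\le1)\lesssim q^{-m/2}e^{-|y|/\sqrt q}.$$
Summing over a $1$-dense lattice of points $y$, we get
$$\mathbb E\,e^{-|z+\Delta|}\le C_12^{-mb}e^{-2^{-b}|z|}\qquad\text{for every }z\in\mathbb R^m.$$

Take $z=2^jZ_j$. The numbers $M_j=\mathbb E\exp(-2^{j-b}|Z_j|)$ then satisfy $M_{j+b}\le C_12^{-mb}M_j$. Choose $b$ so that $C_1\le2^{\varepsilon b}$. For $j$ divisible by $b$, we obtain $M_j\le2^{-(m-\varepsilon)j}$. Since $|Z-Z_j|\le qK2^{-j}$,
$$\mathbb E\exp(-2^j|Z|)\le e^{qK}2^{-(m-\varepsilon)j}.$$
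The Fourier transform of $e^{-|z|}$ is a positive multiple of $(1+|\omega|^2)^{-(m+1)/2}$. So the left side is $\gtrsim2^{-mj}\int_{|\omega|\le2^j}|\mathbb E\,e^{i\omega\cdot Y}|^q\,d\omega$, and the lemma follows. ∎

*Proof of Lemma 5.4.* For $g\in G$ and $\zeta\in\mathbf S$, the derivative $Dg(\zeta)$ acts on $H_\zeta$ as $J_g(\zeta)$ times a unitary map $R_g(\zeta):H_\zeta\to H_{g\zeta}$. Fix $e_1\in\mathbf S$. We use the Hopf coordinates
$$g\longmapsto(\xi,\xi',s,R)=\big(ge_1,\ g(-e_1),\ -\log J_g(e_1),\ R_g(e_1)\big)$$
on $G$. The frame flow $g\mapsto ga_t$ adds $t$ to $s$. Left multiplication by $\gamma$ gives the point $(\gamma\xi,\gamma\xi',s-\log J_\gamma(\xi),R_\gamma(\xi)R)$. Up to normalization, the Bowen–Margulis–Sullivan measure lifts to
$$d\mathsf m=d(\xi,\xi')^{-2\delta}\,d\mu(\xi)\,d\mu(\xi')\,ds\,dR.$$

By [CS, Theorem 1.1], the frame flow on $\Gamma\backslash G$ is exponentially mixing for this measure, for compactly supported Lipschitz functions. Unfolding, there is $\eta>0$ such that, for non-negative Lipschitz functions $\phi_1,\phi_2$ supported in a fixed compact subset of $G$,
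$$\sum_{\gamma\in\Gamma}\int\phi_1(g)\phi_2(\gamma^{-1}ga_t)\,d\mathsf m(g)\lesssim\mathsf m(\phi_1)\mathsf m(\phi_2)+e^{-\eta t}\|\phi_1\|\|\phi_2\|. \tag{5.3}$$
Here the norms are Lipschitz norms for a Riemannian metric on $G$.

Choose $x',p'\in\Lambda$ with $d(x,x')\gtrsim1$ and $d(p,p')\gtrsim1$. Fix a unitary map $R_2:H_{e_1}\to H_{x'}$, and put $R_1=-d(x,x')^2\,W\,D\Pi_x(x')R_2$. For a large constant $M$, define
$$\mathcal B_1=\{d(\xi,p)\le M\varepsilon,\ d(\xi',p')\le M\varepsilon,\ |s|\le M,\ \|R-R_1\|\le M\varepsilon\},$$
$$\mathcal B_2=\{d(\xi,x')\le M\varepsilon,\ d(\xi',x)\le M\varepsilon,\ |s|\le M,\ \|R-R_2\|\le M\varepsilon\}.$$
Write $D=2\delta+(n-1)^2$. There are functions $\phi_i\ge\mathbf 1_{\mathcal B_i}$ with $\mathsf m(\phi_i)\lesssim\varepsilon^D$ and $\|\phi_i\|\lesssim\varepsilon^{-2}$. Let $t=\log(1/\rho)$.

Let $\gamma$ be one of the elements to be counted. Consider the points
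$$g=(\gamma\zeta,\ \xi',\ s,\ R_\gamma(\zeta)R'),$$
where $\zeta\in B(x',\varepsilon)$, $\xi'\in B(p',\varepsilon)$, $|s|\le1$, and $R':H_{e_1}\to H_\zeta$ is unitary with $\|R'-R_2\|\le C_1\varepsilon$. We have $J_\gamma\asymp\rho$ on $B(x',\varepsilon)$. So, if $C_1$ is a large enough constant, these points form a set of measure $\gtrsim\rho^\delta\varepsilon^D$.

By (2.3), $d(\gamma\zeta,p)\lesssim\varepsilon$. By Lemma 2.1, $R_\gamma(\zeta)R'=R_1+O(\varepsilon)$. Thus $g\in\mathcal B_1$ if $M$ is large. Moreover,
$$\gamma^{-1}ga_t=\big(\zeta,\ \gamma^{-1}\xi',\ s+t+\log J_\gamma(\zeta),\ R'\big).$$
This point lies in $\mathcal B_2$, since $d(\gamma^{-1}\xi',\gamma^-)\lesssim\rho$ and $J_\gamma(\zeta)\asymp\rho$.

If $N$ is the number of elements to be counted, (5.3) therefore gives
$$N\rho^\delta\varepsilon^D\lesssim\varepsilon^{2D}+\rho^\eta\varepsilon^{-4}.$$
Any $\theta<\min\{1,\eta/(2D+4)\}$ has the required property. ∎
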